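\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\vp{\varphi}
\def\vrt{\vartheta}
\def\dd{\,\mathrm{d}}
\def\expe{\mathrm{e}}
\def\real{\mathbb{R}}
\def\nat{\mathbb{N}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\on{^{(n)}}
\def\BB{\mathcal B}
\def\WW{\mathcal W}
\def\SSS{\mathcal S}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\supess}{sup\,ess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

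\begin{document}

\title{Continuity and uniqueness for degenerate diffusion\\ with hysteresis-dependent permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider flow in an unsaturated porous medium with a degenerate Preisach pressure-saturation law and a permeability depending on the saturation. Gavioli and Krej\v c\'{\i} obtained solutions with time derivative in $L\log L$ for convexifiable Preisach operators, and left uniqueness open. We prove that the pressure has an a priori modulus of continuity, with no convexity assumption. For a class of operators larger than the convexifiable one, this gives continuous solutions with time derivative in $L^3$, and in every $L^p$ with $p<\infty$ if the boundary pressure is Lipschitz in time. The solution is unique if the Preisach density is Lipschitz in the pressure variable and, in dimensions above three, the boundary pressure is sufficiently regular in time. Continuous weak solutions exist for every regular Preisach operator and every continuous initial pressure.
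\end{abstract}


\section{Introduction}\label{intr}

Wetting and drying of an unsaturated porous medium follow different pressure-saturation curves. Two features of this process put the mass balance outside the classical theory of parabolic equations with hysteresis in \cite{vis}. The slope of the curves vanishes after each turning point, and the permeability depends on the saturation, hence on the whole history of the pressure. Both features are present in the problem
\begin{align}
s_t &= \dive\big(\kappa(x,t,s)\nabla u\big), \quad s = G[u] && \text{in } Q := \Omega\times(0,T), \label{e1}\\
-\kappa(x,t,s)\nabla u\cdot n &= \gamma(x)(u-u^*) && \text{on } \partial\Omega\times(0,T), \label{e2}\\
u(x,0) &= u_0(x) && \text{in } \Omega. \label{e3}
\end{align}
Here $\Omega\subset\real^N$ is a bounded connected Lipschitz domain with outward normal $n$, the unknowns are the pressure $u$ and the saturation $s$, and $G$ is a Preisach operator. The permeabilities $\kappa,\gamma$ and the outer pressure $u^*$ are given.

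Early existence results with saturation-dependent permeability rely on a rate-dependent correction or on a regularization of the hysteresis, see \cite{bavi1,bavi2}. The non-degenerate law $s=a_0u+G[u]$ was considered in the thesis of El Behi-Gornostaeva, see the account in \cite{perme}. The degenerate case was treated by Gavioli and Krej\v c\'{\i}. In \cite{colli} they proved existence and uniqueness for constant $\kappa$, convexifiable $G$, and compatible initial data. The work closest to ours is \cite{perme}, where they allow $\kappa=\kappa(x,s)$ and construct a bounded solution with $\nabla u\in L^2$ and $u_t\in L\log L$. Uniqueness is stated there as an open problem. Their later papers on deformable media under gravity \cite{grav} and on bounded speed of propagation \cite{speed} also assume convexifiability. We are not aware of any result on continuity or uniqueness for \eqref{e1}--\eqref{e3} with $\kappa$ depending on $s$.

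We improve the main theorem of \cite{perme} in three directions.
\begin{itemize}
\item Under weaker hypotheses on both the operator and the data, there is a solution which is continuous in $\overline Q$ and satisfies $u_t\in L^3$, $\nabla u_t\in L^2$. More generally, $u^*_t\in L^p$ gives $u_t\in L^{p+1}$.
\item If the Preisach density is Lipschitz in the pressure variable and $p>N/2$, there is no other solution, even in the class used in \cite{perme}. For $N\le 3$ the data of \cite{perme} are admissible as they stand.
\item Continuous weak solutions exist without any convexity or smoothness of the operator, and without compatibility between the initial memory and the equation.
\end{itemize}
We do not settle uniqueness for convexifiable operators whose density is not Lipschitz.

The main new step is an a priori modulus of continuity, which uses only the ellipticity of $\kappa$. We follow the method of De Giorgi \cite{dg}, with a logarithmic estimate as in \cite{mos} and time scales adapted to the level as in \cite{dib}. The usual iteration does not close, because the truncated Preisach energy is quadratic from above but only cubic from below. We split off a part of the energy which can only decrease in time, and iterate on short time intervals in which it decreases little. The time discretization and the use of convex branches to estimate $u_t$ are taken from \cite{colli,perme}. The uniqueness proof combines the monotonicity behind Hilpert's inequality \cite{hilp} with a relative energy in the spirit of \cite{daf}.

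The paper is organized as follows. Section~\ref{stat} contains the definitions and the main Theorems~\ref{t1} and \ref{t2}. In Section~\ref{disc} we discretize in time and estimate the time increments for as long as the discrete solution has small local oscillation. Sections~\ref{elli} and \ref{cont} provide elliptic estimates and the modulus of continuity. The two theorems are proved in Sections~\ref{proo} and \ref{weak}.


\section{Statement of the problem}\label{stat}

The variational form of \eqref{e1}--\eqref{e2} is
\begin{equation}\label{var}
\io\big(s_t\vrt+\kappa(x,t,s)\nabla u\cdot\nabla\vrt\big)\dd x+\ipo\gamma(u-u^*)\vrt\dd S=0,\qquad s=G[u].
\end{equation}
By a \emph{solution} we mean a function $u\in L^\infty(Q)$ with $\nabla u\in L^2(Q;\real^N)$ and $u_t\in L^1(Q)$ which satisfies \eqref{e3}, and satisfies \eqref{var} for a.\,e.\ $t$ and all $\vrt\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. The solutions of \cite{perme} belong to this class.

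We describe $G$ by means of play operators, as in \cite{book}.

\begin{definition}\label{dpr}
Let $s_0\in L^\infty(\Omega)$, and let the initial memory $\lambda:\Omega\times[0,\infty)\to\real$ be a measurable function such that, for some $\Lambda>0$,
\[
|\lambda(x,r)|\le\Lambda,\qquad |\lambda(x,r)-\lambda(x,r')|\le|r-r'|,\qquad \lambda(x,0)=u_0(x).
\]
For an input $u(x,\cdot)\in W^{1,1}(0,T)$ with $u(x,0)=u_0(x)$, the \emph{play} $\xi^r$ with threshold $r>0$ is determined by
\begin{equation}\label{play}
|u-\xi^r|\le r,\qquad \xi^r_t(u-\xi^r-z)\ge0\ \text{ a.\,e.}\quad\forall z\in[-r,r],\qquad \xi^r(x,0)=\lambda(x,r).
\end{equation}
The \emph{Preisach operator} with Borel density $\rho\ge0$ is
\begin{equation}\label{prei}
G[u](x,t)=s_0(x)+\int_0^\infty\int_{\lambda(x,r)}^{\xi^r(x,t)}\rho(x,r,v)\dd v\dd r.
\end{equation}
It is \emph{regular} if $\rho\le\rho_1$ for a constant $\rho_1$, and if for each $U>0$ there is $\rho_0=\rho_0(U)>0$ with $\rho\ge\rho_0$ on $\Omega\times(0,2U)\times[-U,U]$. A regular operator has a \emph{Lipschitz density} if for each $U>0$ there is $\bar\rho=\bar\rho(U)$ such that, on the same set,
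\[
|\rho(x,r,v)-\rho(x,r,v')|\le\bar\rho\,|v-v'|.
\]
\end{definition}

No continuity in $x$ or $r$ is required of $\rho$. In particular, every regular Prandtl-Ishlinskii operator, for which $\rho$ is independent of $v$, has a Lipschitz density. We often omit the argument $x$. The following properties of the play are standard, see \cite[Chapter~II]{book}.

\begin{proposition}\label{pp}
Let $U\ge\Lambda$ and $|u|\le U$.
\begin{itemize}
\item[{\rm(i)}] The map $r\mapsto\xi^r$ is $1$-Lipschitz, $|\xi^r|\le U$, and $\xi^r=\lambda(r)$ for $r\ge2U$.
\item[{\rm(ii)}] For a.\,e.\ $t$ with $\xi^r_t\ne0$ we have $\xi^r_t=u_t$ and $u=\xi^r+r\sign\xi^r_t$.
\item[{\rm(iii)}] If $u$ is monotone in $[a,t]$, then $\xi^r(t)=\max\{u(t)-r,\min\{u(t)+r,\xi^r(a)\}\}$.
\item[{\rm(iv)}] If $\tilde\xi^r$ corresponds to $\tilde\lambda,\tilde u$, then $|\tilde\xi^r-\xi^r|(t)\le\max\{|\tilde\lambda-\lambda|(r),\max_{[0,t]}|\tilde u-u|\}$.
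\end{itemize}
\end{proposition}

By (iv), the plays and $G$ extend to continuous inputs. For absolutely continuous inputs we have $s_t=\int_0^{2U}\rho(r,\xi^r)\xi^r_t\dd r$.

Suppose that an input with values in $[-U,U]$ is continued monotonically after a time $a$. By (iii), the output is then a nondecreasing Lipschitz function $B$ of the current input value. Its restrictions to $[u(a),U]$ and $[-U,u(a)]$ are called an \emph{ascending} and a \emph{descending branch}.

\begin{definition}\label{dsc}
A regular Preisach operator is \emph{semiconvex} if for every $U\ge\Lambda$ there are $\beta>0$ and $K\ge0$, independent of $x$, such that in the sense of distributions
\begin{equation}\label{sc}
\begin{aligned}
B''&\ge\beta-KB'&&\text{on all ascending branches in $[-U,U]$,}\\
-B''&\ge\beta-KB'&&\text{on all descending branches in $[-U,U]$.}
\end{aligned}
\end{equation}
\end{definition}

In \cite{colli,perme}, $G$ is called \emph{convexifiable} if on each $[-U,U]$ it has the form $P\circ g$, where $g\in C^2$, $g'>0$, and $P$ is a Preisach operator whose branches satisfy \eqref{sc} with $K=0$.

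\begin{lemma}\label{lsc}
Convexifiable operators and operators with Lipschitz density are semiconvex.
\end{lemma}

\begin{proof}
By symmetry we consider only ascending branches. If $G$ is convexifiable, then $B=\tilde B\circ g$ with $\tilde B''\ge\tilde\beta>0$. Hence $B''\ge\tilde\beta(g')^2+(g''/g')B'$, which gives \eqref{sc}.

Let now the density be Lipschitz. For $y>u(a)$, let $R(y)$ be the length of the interval $\{r>0:\xi^r(a)+r<y\}$. Then
\[
B'(y)=\int_0^{R(y)}\rho(r,y-r)\dd r\ge\rho_0R(y).
\]
The function $r\mapsto\xi^r(a)+r$ is nondecreasing and $2$-Lipschitz, so $R(y')-R(y)\ge(y'-y)/2$ for $y'>y$. Consequently
\[
B'(y')-B'(y)\ge\Big(\frac{\rho_0}2-\bar\rho R(y)\Big)(y'-y)\ge\frac{\rho_0}2(y'-y)-\frac{\bar\rho}{\rho_0}\big(B(y')-B(y)\big).\qedhere
\]
\end{proof}

The semiconvex class is strictly larger than the convexifiable one. For the Lipschitz density $\rho=\expe^{-r}(1+\min\{v^2,36\})$, the ascending and descending branches $B_+$ and $B_-$ of the loop between $-6$ and $6$ satisfy
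\[
B_+''(0)=-B_-''(0)=\tfrac12\rho(3,-3)+\int_0^3\rho_v(r,-r)\dd r=13\expe^{-3}-2<0.
\]
A convexifying function would therefore need both $g''(0)<0$ and $g''(0)>0$.

We separate the basic assumptions on the data from those needed to estimate $u_t$.

\begin{hypothesis}\label{hy1}
We have $u_0\in C(\overline\Omega)$, $u^*\in L^\infty(\partial\Omega\times(0,T))$, and $\gamma\in L^\infty(\partial\Omega)$ with $\gamma\ge0$ and $\ipo\gamma\dd S>0$. The function $\kappa:\Omega\times[0,T]\times\real\to\real^{N\times N}$ is measurable in $x$ and continuous in $(t,s)$. There are constants $\kappa_*,\kappa^*>0$ such that
\begin{equation}\label{ell}
\kappa a\cdot a\ge\kappa_*|a|^2,\qquad|\kappa a|\le\kappa^*|a|\qquad\forall a\in\real^N.
\end{equation}
\end{hypothesis}

\begin{hypothesis}\label{hy2}
The function $\kappa$ is Lipschitz in $(t,s)$ uniformly in $x$, and $u^*_t\in L^p(\partial\Omega\times(0,T))$ for some $p\in[2,\infty)$. Moreover, $u_0\in W^{1,2}(\Omega)$, and there are $z_0\in L^\infty(\Omega)$ and $L>0$ such that
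\begin{gather}
\io\big(z_0\vrt+\kappa(x,0,s_0)\nabla u_0\cdot\nabla\vrt\big)\dd x+\ipo\gamma\big(u_0-u^*(\cdot,0)\big)\vrt\dd S=0\quad\forall\vrt\in W^{1,2}(\Omega),\label{c1}\\
\lambda(x,r)=u_0(x)-r\sign z_0(x)\quad\text{for }0<r<|z_0(x)|/L\text{ and a.\,e. }x\in\Omega.\label{c2}
\end{gather}
\end{hypothesis}

The assumptions of \cite{perme} imply both hypotheses with $p=2$. There, $\kappa$ is scalar and independent of $t$, the functions $\kappa,\rho,\lambda$ are Lipschitz in $x$, and $u_0\in W^{2,\infty}(\Omega)$. Condition \eqref{c2} is required there up to a depth proportional to $\sqrt{|z_0|}$, which is more restrictive because $z_0$ is bounded.

Our main result is the following.

\begin{theorem}\label{t1}
Let Hypotheses~\ref{hy1} and \ref{hy2} hold, and let $G$ be a semiconvex Preisach operator.
\begin{itemize}
\item[{\rm(i)}] Problem \eqref{var}, \eqref{e3} has a solution $u\in C(\overline Q)$ such that
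\[
u_t\in L^{p+1}(Q),\qquad\nabla u_t\in L^2(Q;\real^N),\qquad s_t\in L^\infty(0,T;L^p(\Omega)).
\]
If $p>N/2$, then $u$ is H\"older continuous in $\overline Q$.
\item[{\rm(ii)}] If $p>N/2$ and $G$ has a Lipschitz density, then $u$ is the only solution.
\end{itemize}
\end{theorem}

The condition $p>N/2$ is automatic for $N\le3$. In case (ii) we also prove a Lipschitz stability estimate with respect to the data, see Proposition~\ref{pu}. Without Hypothesis~\ref{hy2} and semiconvexity, the problem is still solvable in a weaker sense.

\begin{theorem}\label{t2}
Let Hypothesis~\ref{hy1} hold, and let $G$ be any regular Preisach operator. Then there exists $u\in C(\overline Q)\cap L^2(0,T;W^{1,2}(\Omega))$ satisfying \eqref{e3} such that $s=G[u]$ has a derivative $s_t\in L^2(0,T;W^{1,2}(\Omega)^*)$, and \eqref{var} holds with the first term understood as a duality pairing.
\end{theorem}

Both theorems cover gravity in a rigid medium. If the flux is $-\kappa(\nabla u+\mathbf g)$ with a constant vector $\mathbf g$, then $u+\mathbf g\cdot x$ solves \eqref{e1}--\eqref{e3} with memory $\lambda+\mathbf g\cdot x$, density $\rho(x,r,v-\mathbf g\cdot x)$, and outer pressure $u^*+\mathbf g\cdot x$. This substitution preserves the properties in Definitions~\ref{dpr} and \ref{dsc}.


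\section{Time discretization}\label{disc}

In this section the assumptions of Theorem~\ref{t1}\,(i) are in force, and $U=\max\{\Lambda,\|u^*\|_\infty\}$. We use the implicit scheme of \cite{perme}. For $n\in\nat$ put $\tau=T/n$, $t_i=i\tau$, $u_i^*=u^*(\cdot,t_i)$, and $\xi_0^r=\lambda(\cdot,r)$. With a sequence $u_1,\dots,u_n$ we associate
\begin{equation}\label{dplay}
\xi_i^r=\max\{u_i-r,\min\{u_i+r,\xi_{i-1}^r\}\},\qquad s_i=s_0+\int_0^\infty\int_{\lambda(r)}^{\xi_i^r}\rho\dd v\dd r,
\end{equation}
and we write
\[
w_i=\frac{u_i-u_{i-1}}\tau,\qquad z_i=\frac{s_i-s_{i-1}}\tau,\qquad\kappa_i=\kappa(x,t_i,s_i).
\]
We look for $u_i\in W^{1,2}(\Omega)$ such that
\begin{equation}\label{dis}
\io(z_i\vrt+\kappa_i\nabla u_i\cdot\nabla\vrt)\dd x+\ipo\gamma(u_i-u_i^*)\vrt\dd S=0\qquad\forall\vrt\in W^{1,2}(\Omega).
\end{equation}
By \eqref{c1}, this identity also holds for $i=0$. The positive constants $c,C$ in this section may depend on $p$ and on the data. They are independent of $\tau$, and depend on $u^*$ only through the bound $U$.

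\subsection{Uniform upper bounds}

We construct solutions with $|u_i|\le U$ by induction. Suppose that $u_0,\dots,u_{i-1}$ have this property. For $|u_i|\le U$, formula \eqref{dplay} gives $s_i=B_i(x,u_i)$, where $B_i$ is continuous and nondecreasing in the second variable and $B_i(x,u_{i-1})=s_{i-1}$. Extend $B_i(x,\cdot)$ continuously by constants outside $[-U,U]$.

For $y\in L^2(\Omega)$, replace $s_i$ by $B_i(x,y)$ in $z_i$ and $\kappa_i$, and solve the resulting linear problem \eqref{dis} by the Lax-Milgram lemma. This defines a continuous map of $L^2(\Omega)$ into itself whose range is bounded in $W^{1,2}(\Omega)$. Schauder's theorem gives a fixed point $u_i$. On $\{u_i>U\}$ we have $z_i\ge0$, so the test function $(u_i-U)^+$ yields
\[
\kappa_*\io|\nabla(u_i-U)^+|^2\dd x+\ipo\gamma|(u_i-U)^+|^2\dd S\le0.
\]
Thus $u_i\le U$, and in the same way $u_i\ge-U$. Hence $u_i$ solves \eqref{dplay}--\eqref{dis}.

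By \eqref{dplay}, the increment $\xi_i^r-\xi_{i-1}^r$ is zero or has the sign of $w_i$, and
\[
(\tau|w_i|-2r)^+\le|\xi_i^r-\xi_{i-1}^r|\le\tau|w_i|.
\]
Integrating in $r$, we see that $z_i=b_iw_i$ for $i\ge1$, where $b_i:=0$ if $w_i=0$, and
\begin{equation}\label{bi}
\frac{\rho_0}4\tau|w_i|\le b_i\le2\rho_1U,\qquad\rho_0\int_0^{2U}\Big|\frac{\xi_i^r-\xi_{i-1}^r}\tau\Big|^p\dd r\le b_i|w_i|^p.
\end{equation}

\subsection{Convexity estimate}

The first lemma is a semiconvex variant of the discrete convexity inequality of \cite{colli}.

\begin{lemma}\label{lconv}
For $1\le m\le n$ we have a.\,e.\ in $\Omega$
\[
\sum_{i=1}^m(z_i-z_{i-1})|w_i|^{p-2}w_i\ge\frac1pb_m|w_m|^p+\tau\sum_{i=1}^m\big(c|w_i|^{p+1}-C|z_i||w_i|^p\big)-C.
\]
\end{lemma}

\begin{proof}
Denote the $i$-th term on the left by $X_i$, and put $y_i=b_i|w_i|^p$.

Let $i=1$. If $z_0w_1\le0$, then $X_1\ge y_1$. If $z_0w_1>0$, then \eqref{c2} gives $\xi_1^r-\xi_0^r=\tau w_1$ for $r<|z_0|/L$, and $|z_0|/L\le2U$. Hence $b_1\ge\rho_0|z_0|/L$, and $|z_0||w_1|^{p-1}\le y_1/4+C$ by Young's inequality. In both cases \eqref{bi} gives
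\[
X_1\ge\tfrac34y_1-C\ge\tfrac1py_1+c\tau|w_1|^{p+1}-C.
\]

Let $i\ge2$ and $w_{i-1}w_i\le0$. Then, again by \eqref{bi},
\[
X_i\ge y_i\ge\tfrac1p(y_i-y_{i-1})+c\tau|w_i|^{p+1}.
\]

Finally, let $i\ge2$ and $w_{i-1}w_i>0$. By symmetry we may assume that both are positive. Young's inequality gives
\[
X_i\ge\tfrac1p(y_i-y_{i-1})+\tfrac{p-1}p(b_i-b_{i-1})w_i^p.
\]
The points $u_{i-2}<u_{i-1}<u_i$ lie on one ascending branch $B$, and $b_{i-1},b_i$ are the means of $B'$ over the two intervals between them. By \eqref{sc}, the functions $B'(y)+KB(y)-\beta y$ and $\expe^{Ky}B'(y)$ are nondecreasing. Therefore
\[
b_i-b_{i-1}\ge\tau\Big(\frac\beta2w_i-Kz_i-Kz_{i-1}\Big),\qquad b_{i-1}\le\expe^{2KU}b_i.
\]
Distinguishing the cases $w_i\le w_{i-1}$ and $w_i>w_{i-1}$, we also get $z_{i-1}w_i^p\le z_{i-1}w_{i-1}^p+\expe^{2KU}z_iw_i^p$. Summation over $i$ proves the lemma.
\end{proof}

For $\omega\in(0,1]$ and $H>0$, let $\SSS(\omega,H)$ be the set of functions $y$ on $\Omega$ for which there is an $H$-Lipschitz function $\bar y$ with $|y-\bar y|\le\omega$ a.\,e. The use of small oscillation to absorb a quadratic gradient term, as in the next lemma, goes back to \cite{lu}. We write $C_H$ for constants which may also depend on $H$.

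\begin{lemma}\label{lcac}
If $0\le i\le n$ and $u_i\in\SSS(\omega,H)$, then for all $\vp\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$
\[
\io|\nabla u_i|^2\vp^2\dd x\le C\omega\io\big(|z_i|\vp^2+|\nabla\vp|^2\big)\dd x+C_H\io\vp^2\dd x,
\]
with $C$ independent of $\omega$ and $H$.
\end{lemma}

\begin{proof}
Let $\bar y$ be the Lipschitz function associated with $u_i$. Testing \eqref{dis} by $(u_i-\bar y)\vp^2$, we bound $\kappa_*\io|\nabla u_i|^2\vp^2\dd x$ by
\[
\omega\io|z_i|\vp^2\dd x+\kappa^*\io|\nabla u_i||\vp|\big(H|\vp|+2\omega|\nabla\vp|\big)\dd x+C\omega\ipo\vp^2\dd S.
\]
It remains to apply Young's inequality and the trace theorem.
\end{proof}

\begin{proposition}\label{pd}
There is $\omega_p\in(0,1]$, independent of $\tau$ and $H$ and depending on $u^*$ only through $U$, with the following property. If $1\le m\le n$ and $u_0,\dots,u_{m-1}\in\SSS(\omega_p,H)$, then
\begin{equation}\label{dest}
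\io b_m|w_m|^p\dd x+\tau\sum_{i=1}^m\io\big(|w_i|^{p+1}+|w_i|^{p-2}|\nabla w_i|^2\big)\dd x\le C_H\big(1+\|u_t^*\|_p^p\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $P_0=\io|z_0|^{p+1}\dd x$ and, for $i\ge1$,
\begin{align*}
P_i&=\io|w_i|^{p+1}\dd x,&D_i&=\io|w_i|^{p-2}|\nabla w_i|^2\dd x,\\
Z_i&=\io|z_i||w_i|^p\dd x,&J_i&=\io(1+|w_i|^p)|\nabla u_{i-1}|^2\dd x.
\end{align*}
These quantities are finite since $w_i\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. Subtract \eqref{dis} for $i-1$ from \eqref{dis} for $i$, and test by $|w_i|^{p-2}w_i$. We have
\[
\kappa_i\nabla u_i-\kappa_{i-1}\nabla u_{i-1}=\tau\kappa_i\nabla w_i+(\kappa_i-\kappa_{i-1})\nabla u_{i-1},\qquad|\kappa_i-\kappa_{i-1}|\le C\tau(1+|w_i|),
\]
so the diffusion term is at least $\tau(cD_i-CJ_i)$. By the Young and Jensen inequalities, the sum of the boundary terms is at least $-C\|u_t^*\|_p^p$. Lemma~\ref{lconv} thus gives
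\begin{equation}\label{d1}
\frac1p\io b_m|w_m|^p\dd x+c\tau\sum_{i=1}^m(P_i+D_i)\le C\big(1+\|u_t^*\|_p^p\big)+C\tau\sum_{i=1}^m(Z_i+J_i).
\end{equation}

The terms $Z_i$ come from the lack of convexity, and the equation itself controls them. Test \eqref{dis} by $|w_i|^{p-1}w_i$, write $\nabla u_i=\nabla u_{i-1}+\tau\nabla w_i$, and drop the term containing $\tau\kappa_i\nabla w_i\cdot\nabla w_i\ge0$. Since $z_iw_i\ge0$, we obtain for every $\ve>0$
\begin{equation}\label{d2}
Z_i\le C\sqrt{D_iJ_i}+C\ipo|w_i|^p\dd S\le\ve D_i+C_\ve\Big(J_i+\io|w_i|^p\dd x\Big),
\end{equation}
where we applied the trace interpolation inequality to $|w_i|^{p/2}$.

Assume now that $u_{i-1}\in\SSS(\omega,H)$. Lemma~\ref{lcac} with $\vp=1$ and with $\vp=|w_i|^{p/2}$, together with \eqref{bi} and Young's inequality, gives
\begin{equation}\label{d3}
J_i\le C\omega(P_{i-1}+P_i+D_i)+C_H\io(1+|w_i|^p)\dd x.
\end{equation}
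Insert \eqref{d2} and \eqref{d3} into \eqref{d1}. We choose first $\ve$ and then $\omega=\omega_p$ so small that the terms $P_i,D_i$ with $i\ge1$ on the right are absorbed by half of the sum on the left. Neither choice depends on $H$. The remaining terms $C_H\io|w_i|^p\dd x$ are absorbed by $P_i$, up to a constant $C_H$, by Young's inequality.
\end{proof}

To use Proposition~\ref{pd} up to time $T$, we must keep the discrete solution in $\SSS(\omega_p,H)$ with $H$ independent of $\tau$. The next two sections supply the tools for this.


\section{Elliptic estimates}\label{elli}

Both \eqref{dis} and, at a fixed time, \eqref{var} have the form
\begin{equation}\label{el1}
\io(z\vrt+A\nabla y\cdot\nabla\vrt)\dd x+\ipo\chi\vrt\dd S=0\qquad\forall\vrt\in W^{1,2}(\Omega)\cap L^\infty(\Omega),
\end{equation}
where $y\in W^{1,2}(\Omega)$, $|y|\le U$, $z\in L^1(\Omega)$, $|\chi|\le2U\|\gamma\|_\infty$, and $A$ is measurable and satisfies \eqref{ell}.

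We remove the boundary by reflection, as for example in \cite{nit}. Near a boundary point, after a rigid motion, $\Omega$ is the epigraph of a Lipschitz function $\phi$. The map $(x',x_N)\mapsto(x',x_N-\phi(x'))$ has Jacobian $1$ and takes a piece of $\Omega$ onto the upper half $D^+$ of a cube $D$ centered at the origin. For $\vrt\in W_0^{1,2}(D)\cap L^\infty(D)$ the boundary integral becomes
\[
\int\tilde\chi(x')\vrt(x',0)\dd x'=-\int_{D^+}\tilde\chi(x')\,\partial_N\vrt\dd x
\]
with a bounded function $\tilde\chi$. Put $F=-\tilde\chi e_N$ in $D^+$, and let $\Pi$ be the reflection in $\{x_N=0\}$. Extend $y$ and $z$ evenly, the transformed matrix $A$ by $\Pi A(\Pi x)\Pi$, and $F$ by $\Pi F(\Pi x)$. Adding the identities on the two halves of $D$, we get
\begin{equation}\label{el2}
\int_D\big(z\vrt+(A\nabla y+F)\cdot\nabla\vrt\big)\dd x=0\qquad\forall\vrt\in W_0^{1,2}(D)\cap L^\infty(D).
\end{equation}
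The new ellipticity constants and the bound for $|F|$ depend only on $\Omega,\kappa_*,\kappa^*,U,\|\gamma\|_\infty$. In cubes $D\subset\Omega$, \eqref{el2} holds with $F=0$. We fix finitely many charts of these two kinds such that the open concentric cubes $D'$ of half size cover $\overline\Omega$.

\begin{lemma}\label{lell}
Let $p\ge2$, $p>N/2$, and let \eqref{el1} hold with $\|z\|_p\le Z$. There are $\alpha\in(0,1)$, $e>2$, and $C>0$, depending only on $\Omega,\kappa_*,\kappa^*,U,\|\gamma\|_\infty,p,Z$, such that
\begin{gather}
\|y\|_{W^{1,2}(\Omega)}+\|y\|_{C^\alpha(\overline\Omega)}\le C,\label{hol}\\
\io|\nabla y|^e\vp^2\dd x\le C\|\vp\|^2_{W^{1,2}(\Omega)}\qquad\forall\vp\in W^{1,2}(\Omega).\label{form}
\end{gather}
\end{lemma}

\begin{proof}
The $W^{1,2}$ bound follows by testing with $y$. For the rest we work in a chart. The gradient of the Newton potential of $z$ is bounded in $W^{1,p}(D)$, and hence in $L^m(D)$ for some finite $m>\max\{N,2\}$. We can thus write \eqref{el2} as $\dive(A\nabla y+\tilde F)=0$ with $\|\tilde F\|_m\le C$.

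We use two classical results for this equation, both elementary if $N=1$. By the De Giorgi-Nash theorem \cite[Theorem~8.24]{gt}, $y$ is bounded in $C^\alpha$ on compact subsets of $D$ for some $\alpha\in(0,1-N/m]$. This proves \eqref{hol}. By Meyers' theorem \cite{mey}, there is $e_0\in(2,m]$ such that for $2\le e\le e_0$ and concentric balls $\BB_R\subset\BB_{2R}\subset D$
\[
\Big(R^{-N}\int_{\BB_R}|\nabla y|^e\dd x\Big)^{1/e}\le\frac CR\osc_{\BB_{2R}}y+C\Big(R^{-N}\int_{\BB_{2R}}|\tilde F|^e\dd x\Big)^{1/e}.
\]
For small balls centered in $D'$, the right-hand side is at most $CR^{\alpha-1}$. Fix $e\in(2,e_0]$ with $\delta:=2-e(1-\alpha)>0$. The measure $\mathrm d\mu=|\nabla y|^e\dd x$ then satisfies $\mu(E)\le CR^{N-2+\delta}$ for every cube $E\subset D'$ of side $R$.

Now \eqref{form} is a known trace inequality, see \cite{maz}, and we recall a short proof. Transfer $\vp$ to $D$ in the same way as $y$. Let $\vp_j$ be equal to the mean of $\vp$ on each dyadic subcube of $D'$ of generation $j$. On such a cube $E$, of side $R$, Poincar\'e's inequality gives $|\vp_{j+1}-\vp_j|^2\le CR^{2-N}\int_E|\nabla\vp|^2\dd x$. Hence
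\[
\|\vp_{j+1}-\vp_j\|_{L^2(D',\mu)}\le C2^{-j\delta/2}\|\nabla\vp\|_2,\qquad\|\vp_0\|_{L^2(D',\mu)}\le C\|\vp\|_2.
\]
Since $\vp_j\to\vp$ a.\,e., we conclude by summing over $j$ and using Fatou's lemma.
\end{proof}


\section{Modulus of continuity}\label{cont}

In this section $G$ is any regular Preisach operator, and only Hypothesis~\ref{hy1} is assumed.

\begin{proposition}\label{pc}
Let $U\ge\max\{\Lambda,\|u^*\|_\infty\}$. For every $\omega>0$ there is $R>0$ such that every solution $u\in C(\overline Q)$ with $|u|\le U$ satisfies
\[
|u(x,t)-u(x',t')|\le\omega\qquad\text{whenever }|x-x'|+|t-t'|\le R.
\]
The number $R$ depends only on $\omega,\Omega,U,\rho_0(U),\rho_1,\kappa_*,\kappa^*,\|\gamma\|_\infty$, and on a modulus of continuity of $u_0$.
\end{proposition}

\subsection{Energy inequalities}

The point $x$ is fixed in the following lemma. The identity in (i) is the usual Preisach energy balance, see \cite{book}.

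\begin{lemma}\label{len}
Let $u$ be absolutely continuous on a time interval, with $-U\le u\le M\le U$ and $|\xi^r|\le U$, and let $s=G[u]$.
\begin{itemize}
\item[{\rm(i)}] We have $s_tu=V_t+\mathcal D$, where $0\le V\le\rho_1U^3$, $\mathcal D\ge0$, and $\int_I\mathcal D\dd t\ge\frac{\rho_0}{24}(\osc_Iu)^3$ for every subinterval $I$.
\item[{\rm(ii)}] For $k\in[-U,M]$ we have $s_t(u-k)^+\ge(E_k+\hat E_k)_t$, where $\hat E_k$ is nonincreasing in time and
\[
\frac{\rho_0}{12}\big((u-k)^+\big)^3\le E_k\le\rho_1(M-k)\big((u-k)^+\big)^2,\qquad0\le\hat E_k\le\rho_1U\big((u-k)^+\big)^2.
\]
\item[{\rm(iii)}] Let $u(t_1)\le k-\ell$ with $k\le M$ and $\ell>0$. If $g$ is continuous, nondecreasing, and zero on $(-\infty,k]$, then for $t\ge t_1$
\[
\int_{t_1}^ts_t\,g(u)\dd t'\ge\frac{\rho_0\ell}2\int_k^{u(t)}g(y)\dd y.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Proposition~\ref{pp}\,(ii), the identity holds with
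\[
V=\int_0^{2U}\int_0^{\xi^r}v\rho\dd v\dd r,\qquad\mathcal D=\int_0^{2U}r\rho(r,\xi^r)|\xi^r_t|\dd r.
\]
The lower bound follows from $\int_I|\xi^r_t|\dd t\ge(\osc_Iu-2r)^+$.

For (ii) and (iii), note that \eqref{play} implies for every nondecreasing $g$ that
\begin{equation}\label{mono}
\xi^r_t\,g(u)\ge\xi^r_t\,g(\xi^r\pm r).
\end{equation}

(ii) Put
\[
E_k=\int_0^{2U}\int_{-U}^{\xi^r}\rho(r,v)(v-r-k)^+\mathbf 1_{\{v+r\le M\}}\dd v\dd r,
\]
and define $\hat E_k$ in the same way with $\mathbf 1_{\{v+r>M\}}$. The differential inequality follows from \eqref{mono} with the minus sign. If $\xi^r_t>0$, then $\xi^r+r=u\le M$, and therefore $(\hat E_k)_t\le0$. The upper bounds follow from $\xi^r-r\le u$, since only $r<(M-k)/2$ contributes to $E_k$. For the lower bound, we restrict the integral defining $E_k$ to the triangle $k+r<v<u-r$.

(iii) For $r\ge\ell/2$ we use \eqref{mono} with the minus sign. Since $\xi^r(t_1)-r\le k$,
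\[
\int_{t_1}^t\rho(r,\xi^r)\xi^r_t\,g(u)\dd t'\ge\int_{\xi^r(t_1)}^{\xi^r(t)}\rho(r,v)g(v-r)\dd v\ge0.
\]
For $r<\ell/2$ we use the plus sign. Since $\xi^r(t_1)+r\le u(t_1)+2r\le k$ and $\xi^r(t)+r\ge u(t)$, the same time integral is at least
\[
\int_{\xi^r(t_1)}^{\xi^r(t)}\rho(r,v)g(v+r)\dd v\ge\rho_0\int_k^{u(t)}g(y)\dd y.
\]
Integration in $r$ completes the proof.
\end{proof}

In terms of relays, $\hat E_k$ is the energy of those which switch on only above the level $M$. Each of them can release its energy at most once while $u\le M$.

\subsection{Reduction of the oscillation}

Let $\BB_R$ be the ball of radius $R$ centered at the origin, and let $-1\le t_*<0$. A \emph{local solution} is a continuous function $u$ on $\overline\BB_1\times[t_*,0]$ with $u_t\in L^1$, $\nabla u\in L^2$, $|u|\le U$, and $|\xi^r|\le U$, such that $s=G[u]$ satisfies for a.\,e.\ $t$
\begin{equation}\label{loc}
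\int_{\BB_1}\big(s_t\vrt+(A\nabla u+F)\cdot\nabla\vrt\big)\dd x=0\qquad\forall\vrt\in W_0^{1,2}(\BB_1)\cap L^\infty(\BB_1).
\end{equation}
Here $A(x,t)$ is measurable with the ellipticity constants of \eqref{el2}, and $F(x,t)$ is bounded. We write $M=\max u$ and $m=\min u$. The constants $c,C,C_1,C_2$ below depend only on $N,U,\rho_0,\rho_1$, and the ellipticity constants, and the dependence of other quantities on these is not indicated.

Let $\zeta(x)$ be a Lipschitz cut-off function with values in $[0,1]$. Testing \eqref{loc} by $(u-k)^+\zeta^2$ and using Young's inequality, we obtain
\begin{equation}\label{cac}
\int s_t(u-k)^+\zeta^2\dd x+c\int\big|\nabla\big((u-k)^+\zeta\big)\big|^2\dd x\le Ch^2\int_{\{u>k\}}\big(\zeta^2+|\nabla\zeta|^2\big)\dd x
\end{equation}
whenever $M-k\le h$ and $|F|\le h$.

Both iterations below use the following notation. Given $h>0$ and $R\in\{1/4,1/16\}$, put
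\begin{equation}\label{lev}
\begin{gathered}
k_j=M-(1+2^{-j})\frac h2,\qquad R_j=(1+2^{-j})R,\\
a_j(t)=|\{x\in\BB_{R_j}:u(x,t)>k_j\}|.
\end{gathered}
\end{equation}
Let $\zeta_j$ be a cut-off function equal to $1$ in $\BB_{R_{j+1}}$ and to $0$ outside $\BB_{R_j}$, with $|\nabla\zeta_j|\le C2^j$. Set $\vp_j=(u-k_j)^+\zeta_j$ and $\sigma=1/(N+1)$. We have $\vp_j\ge2^{-j-2}h$ on the set defining $a_{j+1}$. The embedding of $W_0^{1,2}(\BB_1)$ into $L^{2/(1-\sigma)}(\BB_1)$ therefore gives
\begin{equation}\label{sob}
a_{j+1}(t)^{1-\sigma}\le C4^jh^{-2}\int|\nabla\vp_j(x,t)|^2\dd x.
\end{equation}

We first find one instant at which $u$ stays away from one of its extreme values.

\begin{lemma}\label{lgood}
For every $\omega>0$ there is $\ell\in(0,\omega/4]$ with the following property. Let $u$ be a local solution with $t_*=-1$, $|F|\le\ell$, and $M-m\ge\omega$. Then there is $t_1\in[-1,-1/2]$ such that either $u(\cdot,t_1)\le M-\ell$ in $\BB_{1/4}$, or $u(\cdot,t_1)\ge m+\ell$ in $\BB_{1/4}$.
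\end{lemma}

\begin{proof}
We choose, in this order, $\theta$ depending on $\omega$, then $\nu$ depending on $\theta$, then $h\le\min\{\theta,\omega/4\}$ depending on $\omega,\theta,\nu$, and finally $\ell=h/2$. In particular $|F|\le h\le1$.

\emph{Step 1: a set on which $u$ varies little.} Test \eqref{loc} by $u\zeta^2$, where $\zeta=1$ in $\BB_{1/2}$. Lemma~\ref{len}\,(i) gives $\int_{-1}^0\int_{\BB_{1/2}}\mathcal D\dd x\dd t\le C$. Divide $[-1,-1/2]$ into equal intervals of length $\theta$. For one of them, say $I$,
\[
\int_{\BB_{1/2}}\Big(\osc_Iu(x,\cdot)\Big)^3\dd x\le C\theta.
\]
Fix $\theta=\theta(\omega)$ so small that $\osc_Iu(x,\cdot)\le\omega/2$ on at least half of $\BB_{1/2}$. At each such point, either $u\le M-\omega/4$ throughout $I$, or $u\ge m+\omega/4$ throughout $I$. The class of local solutions is invariant under changing the signs of $u,\xi^r,s,F$ and replacing $\rho(x,r,v)$ by $\rho(x,r,-v)$. We may thus assume that
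\begin{equation}\label{Z}
u\le M-\omega/4\ \text{ in }Z\times I,\qquad Z\subset\BB_{1/2},\quad|Z|\ge|\BB_{1/2}|/4.
\end{equation}

\emph{Step 2: a small level set.} Put $h_i=2^{-i}\omega/4$, and let $\mu_i$ be the measure of the set $\{u>M-h_i\}\cap(\BB_{1/2}\times I)$. We shall take $h=h_J$ for some $J\in\nat$. For $i<J$, \eqref{cac} and Lemma~\ref{len}\,(ii) give
\[
\int_I\int_{\BB_{1/2}}|\nabla(u-M+h_i)^+|^2\dd x\dd t\le Ch_i^2.
\]
The function $\psi_i=\min\{(u-M+h_i)^+,h_{i+1}\}$ vanishes in $Z\times I$ by \eqref{Z}. Poincar\'e's inequality in $W^{1,1}(\BB_{1/2})$ and the Cauchy-Schwarz inequality yield
\[
h_{i+1}\mu_{i+1}\le C\int_I\int_{\BB_{1/2}}|\nabla\psi_i|\dd x\dd t\le Ch_i(\mu_i-\mu_{i+1})^{1/2}.
\]
Squaring and summing, we get $J\mu_J^2\le C$. Given $\nu>0$, we fix $J$ so large that $\mu_J\le\nu\theta/4$ and $h=h_J\le\theta$.

\emph{Step 3: an estimate on intervals of length $h$.} Choose $\lfloor\theta/h\rfloor\ge\theta/(2h)$ non-overlapping intervals $W=[a,a+h]\subset I$, which we call windows. With the notation \eqref{lev} for $R=1/4$, put
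\[
W_j=\Big[a+(1-2^{-j})\frac h2,\,a+h\Big],\qquad Y_j(W)=\frac1h\int_{W_j}a_j(t)\dd t,\qquad e_j(t)=\int\hat E_{k_j}\zeta_j^2\dd x.
\]
The function $e_j$ is nonnegative and nonincreasing, and it does not depend on the window.

Fix $j$. In each window choose $t_W\in W_j\setminus W_{j+1}$ with $a_j(t_W)\le2^{j+2}Y_j(W)$. By Lemma~\ref{len}\,(ii),
\begin{equation}\label{ini}
\int E_{k_j}(x,t_W)\zeta_j^2\dd x\le C2^jh^3Y_j(W),\qquad e_j(t_W)\le C_12^jh^2Y_j(W).
\end{equation}
Set
\[
d_j(W)=e_j(t_W)-e_j(a+h),\qquad X=4^jY_j(W)+h^{-3}d_j(W).
\]
Integrate \eqref{cac} from $t_W$ to $t\in W_{j+1}$. Using Lemma~\ref{len}\,(ii), the first bound in \eqref{ini}, and $e_j(t_W)-e_j(t)\le d_j(W)$, we find
\[
\sup_{W_{j+1}}\int\big((u-k_j)^+\big)^3\zeta_j^2\dd x+\int_{W_{j+1}}\int|\nabla\vp_j|^2\dd x\dd t\le Ch^3X.
\]
The first term shows that $a_{j+1}\le C8^jX$ in $W_{j+1}$. The second term and \eqref{sob} give $\int_{W_{j+1}}a_{j+1}^{1-\sigma}\dd t\le C4^jhX$. Hence
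\begin{equation}\label{rec}
Y_{j+1}(W)\le C\,32^j\big(4^jY_j(W)+h^{-3}d_j(W)\big)^{1+\sigma}.
\end{equation}

\emph{Step 4: selection of a window.} The second bound in \eqref{ini} lacks one power of $h$. We recover it from the number of windows. Put $b=512^{1/\sigma}$ and $\nu_j=\nu b^{-j}$. We construct families of windows $\WW_0\supset\WW_1\supset\dots$ such that
\begin{equation}\label{fam}
\#\WW_j\ge(1+2^{-j})\frac\theta{8h},\qquad Y_j(W)\le\nu_j\quad\forall W\in\WW_j.
\end{equation}
Since $\sum_WY_0(W)\le\mu_J/h\le\nu\theta/(4h)$, at most $\theta/(4h)$ windows have $Y_0(W)>\nu$. The others form $\WW_0$.

Suppose that $\WW_j$ is given, and let $W'$ be its earliest window. Since $e_j$ is nonincreasing and nonnegative, \eqref{ini} gives
\[
\sum_{W\in\WW_j}d_j(W)\le e_j(t_{W'})\le C_12^jh^2\nu_j.
\]
Thus at most $2^{-j-4}\theta/h$ windows in $\WW_j$ have $d_j(W)>16C_14^jh^3\nu_j/\theta$. We remove them and call the remaining family $\WW_{j+1}$. It has the cardinality required in \eqref{fam}. For its members, \eqref{rec} gives
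\[
Y_{j+1}(W)\le C_2\theta^{-2}512^j\nu_j^{1+\sigma}=C_2\theta^{-2}\nu^\sigma\nu_j.
\]
This is at most $\nu_{j+1}$ if we fix $\nu$ by $C_2\theta^{-2}\nu^\sigma=1/b$. As announced, this choice does not depend on $h$.

The families $\WW_j$ are finite, nested, and nonempty, so some window $[a,a+h]$ belongs to all of them. For this window $Y_j\to0$. By continuity, $u\le M-h/2$ in $\BB_{1/4}\times[a+h/2,a+h]$.
\end{proof}

The bound obtained at one instant persists in a weaker form.

\begin{lemma}\label{lfor}
For every $\ell>0$ there is $\delta\in(0,\ell)$ with the following property. If $u$ is a local solution with $|F|\le\delta$, and $u(\cdot,t_1)\le M-\ell$ in $\BB_{1/4}$ for some $t_1\in[t_*,0)$, then $u\le M-\delta$ in $\BB_{1/16}\times[t_1,0]$.
\end{lemma}

\begin{proof}
We may assume $\ell\le2U$. Let $h\in(0,\ell/12)$, $\delta=h/2$, and $k=M-\ell/2$. Put
\[
g(y)=\Big(\frac1{M+h-y}-\frac1{h+\ell/2}\Big)^+\quad\text{for }y\le M,
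\]
and extend $g$ continuously by a constant for $y>M$. Then $g=0$ on $(-\infty,k]$, and $g^2\le g'\le h^{-2}$ on $(k,M)$. Let $\zeta$ be a cut-off function equal to $1$ in $\BB_{1/8}$ and to $0$ outside $\BB_{1/4}$. Since $|F|\le h$, Young's inequality gives
\[
(A\nabla u+F)\cdot\nabla\big(g(u)\zeta^2\big)\ge-C\big(\zeta^2+|\nabla\zeta|^2\big).
\]
Test \eqref{loc} by $g(u)\zeta^2$ and apply Lemma~\ref{len}\,(iii) with $\ell/2$ in place of $\ell$. We have $\int_k^{M-h}g\dd y\ge\log(\ell/(4h))-1>0$. With the notation \eqref{lev} for $R=1/16$, it follows that
\begin{equation}\label{log}
a_0(t)\le\frac C{\ell\big(\log(\ell/(4h))-1\big)}\qquad\forall t\in[t_1,0].
\end{equation}

Put $Y_j=\int_{t_1}^0a_j\dd t$. Inequality \eqref{cac} and Lemma~\ref{len}\,(iii), now applied to the function $(y-k_j)^+$, give
\[
\ell\sup_{[t_1,0]}\int\vp_j^2\dd x+\int_{t_1}^0\int|\nabla\vp_j|^2\dd x\dd t\le C4^jh^2Y_j.
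\]
Hence $a_{j+1}\le C16^jY_j/\ell$, and $\int_{t_1}^0a_{j+1}^{1-\sigma}\dd t\le C16^jY_j$ by \eqref{sob}. Therefore
\[
Y_{j+1}\le C\ell^{-\sigma}256^jY_j^{1+\sigma}.
\]
By induction, $Y_j\le256^{-j/\sigma}Y_0$ provided that $C\ell^{-\sigma}Y_0^\sigma\le256^{-1/\sigma}$. By \eqref{log}, this condition holds if $h$ is small in terms of $\ell$. Then $Y_j\to0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pc}]
We work in a chart of Section~\ref{elli}, with $A=\kappa(x,t,s(x,t))$ before the transformation, and extend $\rho,\lambda,s_0$ evenly. For $x_0\in D'$ and $t_0\in(0,T]$ put
\[
Q_R=(x_0+\overline\BB_R)\times\big[\max\{0,t_0-R^2\},t_0\big].
\]
Since $G$ is rate independent, $u(x_0+Rx,t_0+R^2t)$ is a local solution for small $R$, with $|F|\le CR$.

Given $\omega$, take $\ell$ from Lemma~\ref{lgood} and then $\delta$ from Lemma~\ref{lfor}. Choose $\bar R>0$ such that for all $x_0\in D'$ and $R\le\bar R$ we have $x_0+\overline\BB_R\subset D$, the rescaled $F$ satisfies $|F|\le\delta$, and the oscillation of $u_0$ on $x_0+\overline\BB_R$ is at most $\omega/2$. We claim that for $R\le\bar R$
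\begin{equation}\label{red}
\osc_{Q_R}u\ge\omega\quad\Longrightarrow\quad\osc_{Q_{R/16}}u\le\osc_{Q_R}u-\delta.
\end{equation}
If $t_0\ge R^2$, this follows from Lemma~\ref{lgood}, and from Lemma~\ref{lfor} applied to $u$ or $-u$. If $t_0<R^2$, then either $u_0\le M-\omega/4$ or $u_0\ge m+\omega/4$ on the whole ball, and Lemma~\ref{lfor} applies with $t_1=t_*$.

The oscillation of $u$ is at most $2U$. By \eqref{red}, it is therefore smaller than $\omega$ on $Q_R$ for $R=16^{-j}\bar R$ with $j>2U/\delta$. The charts are bi-Lipschitz and finite in number, so the proposition follows.
\end{proof}


\section{Proof of Theorem~\ref{t1}}\label{proo}

\subsection{Existence and regularity}

Let $U$ be as in Section~\ref{disc}, and assume first that $u_t^*$ is bounded. Then Proposition~\ref{pd} is available with each of the exponents $2$, $p$, and $N+1$. Put $\omega=\min\{\omega_2,\omega_p,\omega_{N+1}\}$.

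Take $R$ from Proposition~\ref{pc} for $\omega/2$, so small that also $|u_0(x)-u_0(x')|\le\omega/2$ for $|x-x'|\le R$. Set $H=2U/R$. Any function $y$ with $|y|\le U$ and this continuity property belongs to $\SSS(\omega/2,H)$, as one sees by taking $\bar y(x)=\inf_{x'}\{y(x')+H|x-x'|\}$. Since $R$ does not depend on $T$, we have $u_0\in\SSS(\omega/2,H)$ and
\begin{equation}\label{apri}
u(\cdot,t)\in\SSS(\omega/2,H)\qquad\forall t\in[0,T_*]
\end{equation}
for every continuous solution with $|u|\le U$ on any interval $[0,T_*]\subset[0,T]$.

For each $n$, let $m_n$ be the largest $m\in\{1,\dots,n\}$ such that $u_0,\dots,u_{m-1}\in\SSS(\omega,H)$, and put $T_n=m_n\tau$. Let $\hat u\on$ be the piecewise linear interpolation of $u_0,\dots,u_{m_n}$ at the times $t_i$, continued by $u_{m_n}$ for $t\ge T_n$.

By \eqref{dest} with exponent $N+1$ and by \eqref{bi}, the functions $z_i$, $0\le i\le m_n$, are bounded in $L^{N+1}(\Omega)$ independently of $n$. Lemma~\ref{lell} then bounds $\hat u\on(\cdot,t)$ in $C^\alpha(\overline\Omega)\cap W^{1,2}(\Omega)$, uniformly in $t$ and $n$. Moreover, $\hat u\on_t$ is bounded in $L^2(Q)$ by \eqref{dest}. Applying the interpolation inequality
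\begin{equation}\label{int}
\|y\|_\infty\le C\|y\|_{C^\alpha(\overline\Omega)}^{N/(N+2\alpha)}\|y\|_2^{2\alpha/(N+2\alpha)}
\end{equation}
to time increments, we see that the $\hat u\on$ are bounded in a H\"older space on $\overline Q$. Along a subsequence, $T_n\to T_*$ and $\hat u\on\to u$ uniformly.

If $T_*>0$, then $u$ is a solution on $[0,T_*]$. To see this, note that $\xi_i^r$ and $s_i$ are the values at $t_i$ of the plays and of $G$ with input $\hat u\on$, by Proposition~\ref{pp}\,(iii). Also $\max_{i\le m_n}\|u_i-u_{i-1}\|_\infty\to0$. Fix $T'<T_*$. By Proposition~\ref{pp}\,(iv), the piecewise linear and piecewise constant interpolations of $u_i,\xi_i^r,s_i$ converge uniformly for $t\le T'$ to $u$, its plays $\xi^r$, and $s=G[u]$. Hence the interpolations of $\kappa_i$ converge uniformly to $\kappa(x,t,s)$. Those of $\nabla u_i$ and $z_i$ converge weakly in $L^2$ to $\nabla u$ and $s_t$. We can therefore pass to the limit in \eqref{dis}.

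It follows from \eqref{apri} that $u(\cdot,T_*)\in\SSS(\omega/2,H)$, and this is also true if $T_*=0$. Since $u_{m_n}=\hat u\on(\cdot,T_n)$ converges uniformly to $u(\cdot,T_*)$, we have $u_{m_n}\in\SSS(\omega,H)$ for large $n$ in the subsequence. By maximality, $m_n=n$ for these $n$. Thus $T_*=T$. Estimates \eqref{bi} and \eqref{dest}, with weak lower semicontinuity, give
\begin{equation}\label{reg}
\supess_{t\in(0,T)}\io\int_0^{2U}|\xi_t^r|^p\dd r\dd x+\int_Q\big(|u_t|^{p+1}+|\nabla u_t|^2\big)\dd x\dd t\le C\big(1+\|u_t^*\|_p^p\big).
\end{equation}
The numbers $\omega$ and $H$, and hence the constant in \eqref{reg}, do not depend on $\|u_t^*\|_\infty$.

For general $u^*$, put $u^*(\cdot,t)=u^*(\cdot,0)$ for $t<0$, and replace $u^*$ by the averages $n\int_{t-1/n}^tu^*\dd t'$. They are bounded by $U$, Lipschitz in time, and have the same initial value as $u^*$. They converge to $u^*$ in $L^2$, and their time derivatives have $L^p$ norm at most $\|u_t^*\|_p$. The corresponding solutions satisfy \eqref{reg} uniformly, and they are equicontinuous by Proposition~\ref{pc}. As above, a subsequence converges uniformly to a solution, which again satisfies \eqref{reg}.

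Estimate \eqref{reg} implies $s_t\in L^\infty(0,T;L^p(\Omega))$. If $p>N/2$, then Lemma~\ref{lell} bounds $u(\cdot,t)$ in $C^\alpha(\overline\Omega)$ for a.\,e.\ $t$, and by continuity for all $t$. H\"older continuity in $\overline Q$ now follows from \eqref{int}. This proves part (i).

\subsection{Uniqueness}

Part (ii) is the case of equal data in the following estimate. The second solution is not assumed to be continuous, and its data need not satisfy Hypothesis~\ref{hy2}.

\begin{proposition}\label{pu}
Under the assumptions of Theorem~\ref{t1}\,{\rm(ii)}, let $u$ be the solution constructed above. Let $\tilde u$ be any solution with the same $\rho,\kappa,\gamma$ and with data $\tilde s_0,\tilde\lambda,\tilde u^*$, and let $\tilde s$ be its saturation. Let $U$ bound $|u|,|\tilde u|,|\lambda|,|\tilde\lambda|$. There are $q>2$ and $C>0$, depending on the second solution and its data only through $U$, such that
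\[
\sup_{t\in[0,T]}\io|\tilde s-s|^q\dd x+\int_Q|\tilde u-u|^q\dd x\dd t\le C\Delta,
\]
where
\[
\Delta=\io\Big(|\tilde s_0-s_0|^q+\int_0^{2U}|\tilde\lambda-\lambda|^q\dd r\Big)\dd x+\int_0^T\ipo\gamma|\tilde u^*-u^*|^q\dd S\dd t.
\]
\end{proposition}

\begin{proof}
By \eqref{reg}, inequality \eqref{form} holds for $y=u(\cdot,t)$ and a.\,e.\ $t$, with $e$ and $C$ independent of $t$. Define $q$ by $2q/(q-2)=e$, and put
\[
f(y)=|y|^{q-2}y,\qquad w=\tilde u-u,\qquad\eta=\tilde\xi^r-\xi^r,\qquad\vp=|w|^{q/2}.
\]

\emph{Step 1: the hysteresis term.} Fix $x$ and $r\in(0,2U)$, and omit them from the notation. The relative energy
\[
\Theta=\int_\xi^{\tilde\xi}\rho(v)f(v-\xi)\dd v
\]
satisfies $\rho_0|\eta|^q\le q\Theta\le\rho_1|\eta|^q$. We claim that
\begin{equation}\label{rel}
\big(\rho(\tilde\xi)\tilde\xi_t-\rho(\xi)\xi_t\big)f(w)\ge\Theta_t-\bar\rho\,|\xi_t|\min\{|w|,|\eta|\}^q.
\end{equation}
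Differentiating $\Theta$, we see that the left-hand side minus $\Theta_t$ equals
\[
\rho(\tilde\xi)\tilde\xi_t\big(f(w)-f(\eta)\big)+\xi_t\Big(\int_0^\eta\rho(\xi+k)f'(k)\dd k-\rho(\xi)f(w)\Big).
\]
By \eqref{play}, $\tilde\xi_t(w-\eta)\ge0$ and $\xi_t(\eta-w)\ge0$. In particular, the first term is nonnegative. Let $k_0$ be the point nearest to $0$ in the closed interval with endpoints $w$ and $\eta$. The factor multiplying $\xi_t$ is
\[
\int_{k_0}^\eta\rho(\xi+k)f'(k)\dd k+\rho(\xi)\big(f(k_0)-f(w)\big)+\int_0^{k_0}\big(\rho(\xi+k)-\rho(\xi)\big)f'(k)\dd k.
\]
The first two terms vanish or have the sign of $\eta-w$, so their product with $\xi_t$ is nonnegative. In the third term $\xi+k$ lies between $\xi$ and $\tilde\xi$, so its modulus is at most $\bar\rho|k_0|^q$. Since $|k_0|\le\min\{|w|,|\eta|\}$, this proves \eqref{rel}.

\emph{Step 2: the differential inequality.} The function $\mathcal E(t)=\io\int_0^{2U}\Theta\dd r\dd x$ is absolutely continuous, because $|\Theta_t|\le C(|u_t|+|\tilde u_t|)$. Subtract the two equations \eqref{var} and test by $f(w)$, which is admissible for a.\,e.\ $t$. We write
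\[
\kappa(\tilde s)\nabla\tilde u-\kappa(s)\nabla u=\kappa(\tilde s)\nabla w+\big(\kappa(\tilde s)-\kappa(s)\big)\nabla u.
\]
The expression $\io|\nabla\vp|^2\dd x+\ipo\gamma\vp^2\dd S$ is equivalent to the squared norm of $\vp$ in $W^{1,2}(\Omega)$. Hence \eqref{rel} and Young's inequality give
\begin{equation}\label{gro}
\mathcal E'+c\|\vp\|_{W^{1,2}(\Omega)}^2\le C(I_1+I_2)+\ipo\gamma|\tilde u^*-u^*|^q\dd S,
\end{equation}
where
\[
I_1=\io|\tilde s-s|^2|\nabla u|^2|w|^{q-2}\dd x,\qquad I_2=\io\int_0^{2U}|\xi_t^r|\min\{|w|,|\eta|\}^q\dd r\dd x.
\]
From \eqref{prei} we get
\begin{equation}\label{ds}
\io|\tilde s-s|^q\dd x\le C(\mathcal E+\Delta).
\end{equation}
Young's inequality with exponents $q/(q-2)$ and $q/2$, followed by \eqref{form}, gives for every $\ve>0$
\[
I_1\le\ve\io|\nabla u|^e\vp^2\dd x+C_\ve\io|\tilde s-s|^q\dd x\le C\ve\|\vp\|_{W^{1,2}(\Omega)}^2+C_\ve(\mathcal E+\Delta).
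\]
To estimate $I_2$, choose $m$ with $\max\{1,N/2\}<m<p$. For $M>0$ put
\[
V_M=\int_0^{2U}|\xi_t^r|\mathbf 1_{\{|\xi_t^r|>M\}}\dd r.
\]
By \eqref{reg}, $\|V_M(\cdot,t)\|_m^m\le CM^{m-p}$ for a.\,e.\ $t$. Since $W^{1,2}(\Omega)$ is embedded in $L^{2m/(m-1)}(\Omega)$,
\[
I_2\le CM\mathcal E+\io V_M\vp^2\dd x\le CM\mathcal E+CM^{1-p/m}\|\vp\|_{W^{1,2}(\Omega)}^2.
\]
For $\ve$ small and $M$ large, \eqref{gro} becomes
\[
\mathcal E'+\frac c2\|\vp\|_{W^{1,2}(\Omega)}^2\le C(\mathcal E+\Delta)+\ipo\gamma|\tilde u^*-u^*|^q\dd S.
\]
As $\mathcal E(0)\le C\Delta$, Gronwall's lemma and \eqref{ds} prove the proposition. The proof of Theorem~\ref{t1} is complete.
\end{proof}


\section{Proof of Theorem~\ref{t2}}\label{weak}

We approximate the problem by problems to which Theorem~\ref{t1} applies, keeping $s_0$ and $\gamma$ fixed. Put $U=\max\{\Lambda,\|u^*\|_\infty\}+3$.

Let $\rho\on$ be the mollification of $\rho$ in $v$ at scale $1/n$. It is a Lipschitz density with $\rho\on\le\rho_1$, and $\rho\on\ge\rho_0(U+1)$ on $\Omega\times(0,2U)\times[-U,U]$. Extend $\kappa$ constantly in $t$ outside $[0,T]$, let $\tilde\kappa\on$ be its mollification in $(t,s)$ at scale $1/n$, and put
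\[
\kappa\on=(1-nt)^+\kappa_*\mathrm{Id}+\min\{nt,1\}\,\tilde\kappa\on.
\]
These matrices satisfy \eqref{ell} and are Lipschitz in $(t,s)$.

The Neumann Laplacian on a bounded Lipschitz domain generates a strongly continuous semigroup on $C(\overline\Omega)$, see \cite[Section~4]{nit}; for $N=1$ this is elementary. Its domain is therefore dense. So there are $u_0\on\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ and $z_0\on\in L^\infty(\Omega)$ such that $\|u_0\on-u_0\|_\infty\le1/n$ and
\[
\io\big(z_0\on\vrt+\kappa_*\nabla u_0\on\cdot\nabla\vrt\big)\dd x=0\qquad\forall\vrt\in W^{1,2}(\Omega).
\]
Extend $u^*$ by $u_0\on$ for $t<0$, and let $u^{*(n)}$ be its average over $(t-1/n,t)$. Then $u^{*(n)}$ is Lipschitz in time, $u^{*(n)}\to u^*$ in $L^2$, and $u^{*(n)}(\cdot,0)=u_0\on$. Thus \eqref{c1} holds for the approximate data.

Finally, let $\lambda\on$ be the memory obtained from $\lambda$ by moving the input monotonically from $u_0$ to $u_0\on-\frac2n\sign z_0\on$, and from there to $u_0\on$. By Proposition~\ref{pp}, $|\lambda\on-\lambda|\le3/n$, and
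\[
\lambda\on(x,r)=u_0\on(x)-r\sign z_0\on(x)\qquad\text{if }r\le1/n\text{ and }z_0\on(x)\ne0.
\]
Hence \eqref{c2} holds with $L=1+n\|z_0\on\|_\infty$.

By Lemma~\ref{lsc} and the construction in Section~\ref{proo}, the approximate problems have continuous solutions $u\on$ with $|u\on|\le U$. Denote their saturations by $s\on$. The functions $u_0\on$ converge uniformly, so they have a common modulus of continuity. By Proposition~\ref{pc}, the $u\on$ are equicontinuous. Testing by $u\on$ and using Lemma~\ref{len}\,(i), we also bound $\nabla u\on$ in $L^2(Q;\real^N)$. Along a subsequence, $u\on\to u$ uniformly and $\nabla u\on\to\nabla u$ weakly in $L^2$.

Put $s=G[u]$. By Proposition~\ref{pp}\,(iv),
\[
|s\on-s|(x,t)\le C\Big(\|u\on-u\|_\infty+\frac1n\Big)+\int_0^{2U}\int_{-U}^U|\rho\on-\rho|(x,r,v)\dd v\dd r.
\]
Hence $s\on\to s$ and $\kappa\on(x,t,s\on)\to\kappa(x,t,s)$ boundedly and a.\,e.\ in $Q$. For $\vrt\in W^{1,2}(\Omega)$ and $\psi\in C_c^\infty(0,T)$ we can pass to the limit and obtain
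\[
\int_Q\big(-\psi's\vrt+\psi\,\kappa(x,t,s)\nabla u\cdot\nabla\vrt\big)\dd x\dd t+\int_0^T\ipo\psi\,\gamma(u-u^*)\vrt\dd S\dd t=0.
\]
This shows that $s_t\in L^2(0,T;W^{1,2}(\Omega)^*)$ and that \eqref{var} holds. The initial condition \eqref{e3} follows from the uniform convergence. Theorem~\ref{t2} is proved.\qed


\end{document}
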